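\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\sg}{\sigma}\newcommand{\lm}{\lambda}
\newcommand{\kp}{\kappa}\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
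\newcommand{\ind}{\mathbf 1}
\newcommand{\BV}{\mathrm{BV}_p}
\DeclareMathOperator{\var}{var}

\title[Random interval maps with hyperbolic potentials]{Thermodynamic Formalism for Random Interval Maps with Hyperbolic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give necessary and sufficient conditions for a quenched Ruelle--Perron--Frobenius theorem to hold for random, countably branched, piecewise monotone interval maps. The driving is any invertible ergodic system, and the weight has bounded $p$-variation for some $p\ge1$ and may vanish. The conditions are hyperbolicity of the potential and a weak form of covering. They yield a unique relative equilibrium state with exponential decay of correlations. In contrast with the theorem of Atnip, Froyland, Gonz\'alez-Tokman and Vaienti, we need no integrability of covering times and no lower bound on the weight. For random $\beta$-transformations we show that all H\"older potentials are hyperbolic. This fails for general covering maps. We construct a map with seven affine branches of slope $2$ and a potential, constant on each branch, with two equilibrium states, one of zero entropy. This disproves a conjecture of Buzzi.
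\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a single piecewise monotone map, transfer operators give a thermodynamic formalism once the pressure exceeds the growth rate of the weight; see \cite{HK,BK,DKU,LSV}, and \cite{Keller85} for weights of bounded $p$-variation. Potentials with this gap are called \emph{hyperbolic}. Every H\"older potential is hyperbolic for $\beta$-transformations \cite{CT} and for many smooth maps \cite{LRL}. Buzzi \cite{Buzzi04} proved that, for a continuous transitive piecewise monotone map, every potential that is H\"older in the natural coding is hyperbolic. He conjectured that continuity is unnecessary. The conjecture is recorded as open in \cite{CC}, and partial results appear in \cite{CC,CLR}.

The quenched random theory was first developed for expanding maps and shifts \cite{Kifer,BG,MSU}; see \cite{SSV} for non-uniformly expanding maps. Buzzi \cite{Buzzi99} treated discontinuous maps with the geometric weight. Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV1} treated general weights of bounded variation. They assume covering, a contracting potential, log-integrability of $\inf\cL_\om\ind$, and two integrability conditions on quantities evaluated at the covering times. Holes were added in \cite{AFGV2} and, for countably many branches, in \cite{Nan}, under further conditions on contiguous intervals of zero conformal measure. In \cite{AFGV3} covering is traded for a stronger contraction hypothesis. All of these results give sufficient conditions.

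In this paper we find conditions that are also necessary. We then ask whether the one remaining condition on the potential follows from H\"older regularity, as a random version of Buzzi's conjecture would predict. It does for random $\beta$-transformations. In general it does not, even for one map.

We use the division into good and bad fibers from \cite{Buzzi99,AFGV1}, with two changes. First, the size of the lower order term in the Lasota--Yorke inequality becomes part of the definition of a good fiber, and on bad fibers we use only the operator norm. This removes all integrability of covering times. Second, we apply the inequality before normalizing, and deduce from it that conformal multipliers grow at the full pressure. This replaces the contracting potential hypothesis and the lower bounds on $\cL_\om\ind$. In place of cones we contract a weighted norm, as Hairer and Mattingly \cite{HM} do for Markov chains.

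The following is an informal summary. Precise statements are in Section~\ref{sec:main}.

\begin{theorem*}
Consider a random piecewise monotone map whose weight has log-integrable $p$-variation.
\begin{enumerate}
\item The normalized transfer operator cocycle converges exponentially to a positive cocycle of rank one if and only if the potential is hyperbolic and the system is weakly covering.
\item In that case the conformal measure, the invariant density and the non-atomic relative equilibrium state are unique, and correlations decay exponentially.
\item For random $\beta$-transformations that expand on average, these conclusions hold for H\"older potentials of arbitrary oscillation.
\item There is a piecewise affine, expanding, covering map with a branchwise constant potential for which both exponential convergence and uniqueness fail.
\end{enumerate}
\end{theorem*}

The paper is arranged as follows. Section~\ref{sec:setup} contains the definitions and main results. Section~\ref{sec:LY} proves a Lasota--Yorke estimate, and Section~\ref{sec:bad} shows how to iterate such estimates across bad fibers. Section~\ref{sec:chains} studies conformal functionals along one orbit. Section~\ref{sec:inv} proves both directions of the characterization. Sections~\ref{sec:dec} and~\ref{sec:eq} treat correlations and equilibrium states. Section~\ref{sec:ex} contains the random $\beta$-transformations and the counterexample.

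\section{Setup}\label{sec:setup}

Let $\sg$ be an invertible, ergodic, measure-preserving transformation of a complete probability space $(\Om,\mathscr F,m)$, and let $I=[0,1]$. Intervals are non-degenerate. Statements about $\om$ are made on a $\sg$-invariant set of full measure.

Each $T_\om:I\to I$ is continuous and strictly monotone on the members of a countable family $\cZ_\om$ of disjoint open intervals, whose union has countable complement. We do not assume that $T_\om$ is onto or that $\cZ_\om$ generates. Put
\[
T(\om,x)=(\sg\om,T_\om x),\qquad T^n_\om=T_{\sg^{n-1}\om}\circ\dots\circ T_\om,
\]
and let $\cZ^{(n)}_\om$ be the corresponding family of intervals for $T_\om^n$. Given potentials $\phi_\om:I\to[-\infty,\infty)$, set
\[
g_\om=e^{\phi_\om},\qquad g^{(n)}_\om=\prod_{j=0}^{n-1}g_{\sg^j\om}\circ T_\om^j,\qquad
\cL^n_\om f(x)=\sum_{T^n_\om y=x}g_\om^{(n)}(y)f(y).
\]
A hole is a set on which $g_\om$ vanishes.

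\subsection{Preliminaries on $p$-Variation}
Fix $p\in[1,\infty)$. We identify functions that agree off a countable set. Suprema, infima and inequalities ignore countable sets unless stated otherwise. Let
\[
\var_J(f)=\sup_{x_0<\dots<x_l\text{ in }J}\Big(\sum_i|f(x_{i+1})-f(x_i)|^p\Big)^{1/p},
\]
minimized over representatives. Extend functions on $I$ by zero, put $\|f\|=\var_{\mathbb R}(f)$, and let $\BV$ be the resulting Banach space. Its elements have one-sided limits and are uniform limits of step functions. It contains the piecewise $\frac1p$-H\"older functions. For an interval $J$ and disjoint intervals $Y$ we have
\begin{equation}\label{eq:basic}
\|f\|_\infty,\|f^\pm\|\le\|f\|,\qquad \|\ind_J\|\le2,\qquad \|fh\|\le2\|f\|\|h\|,\qquad\sum_Y\var_Y(f)^p\le\|f\|^p .
\end{equation}
Moreover $\|f\ind_Y\|\le3\var_Y(f)$ if $\inf_Y|f|=0$. For each $\ep>0$, one can cut $I$ at finitely many points into open intervals $Y$ with $\var_Y(f)\le\ep$. To see this, do the same for the oscillation of the bounded monotone function $x\mapsto\var_{(-\infty,x]}(f)^p$.

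Let $\cD_k$ be the dyadic partition of mesh $2^{-k}$, and define
\[
\Pi_kf=\sum_{J\in\cD_k}(\inf_Jf)\ind_J .
\]
Then $\|\Pi_kf\|\le\|f\|$, and $\Pi_kf\to f$ boundedly off a countable set. The norm is lower semicontinuous under such convergence. Hence bounds on transfer operators can be tested on the countably many dyadic step functions with rational values.

\subsection{Conditions on the Dynamics}
Our standing assumptions are the following.
\begin{itemize}
\item[(M)] $T$ and $g$ are measurable, and $\cZ_\om$ can be enumerated by possibly empty intervals whose endpoints are measurable in $\om$.
\item[(S)] $\log V\in L^1(m)$, where $V_\om=1+2\sum_{Z\in\cZ_\om}\|g_\om\ind_Z\|$.
\end{itemize}
By (M), transfer operators preserve joint measurability. One-sided limits are limits of averages, so the norms, suprema and infima used below are measurable in $\om$.

Transporting $f\ind_Z$ by a monotone branch does not change its norm. So by \eqref{eq:basic}, both $\|\cL^n_\om\|$ and $\sum_{Z\in\cZ^{(n)}_\om}\|g_\om^{(n)}\ind_Z\|$ are at most $V^n_\om:=\prod_{j<n}V_{\sg^j\om}$. The sequences
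\[
\Gamma^n_\om=\|g^{(n)}_\om\|_\infty\quad\le\quad M^n_\om=\|\cL_\om^n\ind\|_\infty
\]
are submultiplicative. Kingman's theorem gives constants $\Theta\le P$ in $[-\infty,\infty)$ with
\[
\Theta=\lim_n\tfrac1n\log\Gamma_\om^n,\qquad P=\lim_n\tfrac1n\log M^n_\om .
\]

\begin{definition}
The potential is \emph{hyperbolic} if $\Theta<P$. An interval $J$ \emph{covers} at $\om$ if
\[
c_\om(J):=\sup\{c\ge0:\cL_\om^n\ind_J\ge c\,\cL^n_\om\ind\text{ for some }n\}>0 .
\]
It is \emph{negligible} at $\om$ if $\limsup_n\frac1n\log\|\cL^n_\om\ind_J\|_\infty<P$. The system is \emph{weakly covering} if, for a.e.\ $\om$, every interval covers or is negligible.
\end{definition}

The quantity $c_\om(J)$ is the functional of \cite{LSV,LMD} evaluated at $\ind_J$. By positivity, an inequality $\cL_\om^n\ind_J\ge c\,\cL^n_\om\ind$ persists for all larger $n$. If $\inf\cL^n_\om\ind_J>0$ for some $n$, then $J$ covers.

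A positive measurable function $D$ is \emph{tempered} if $\frac1n\log D(\sg^n\om)\to0$ as $n\to\pm\infty$.

\subsection{Main Results}\label{sec:main}
For positive multipliers $\lm_\om$, write $\lm^n_\om=\prod_{j<n}\lm_{\sg^j\om}$ and $\tL^n_\om=(\lm^n_\om)^{-1}\cL_\om^n$.

\begin{theorem}\label{thm:A}
Under \textup{(M)} and \textup{(S)}, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item The potential is hyperbolic and the system is weakly covering.
\item There are a random probability measure $\nu$ with non-atomic fibers, measurable multipliers with $\log\lm\in L^1(m)$, a measurable function $q$ with $q_\om\in\BV$, a tempered $D$, and $r\in(0,1)$, such that for a.e.\ $\om$, all $f\in\BV$ and all $n\ge0$,
\begin{gather}
\nu_{\sg\om}(\cL_\om f)=\lm_\om\nu_\om(f),\qquad\cL_\om q_\om=\lm_\om q_{\sg\om},\qquad\nu_\om(q_\om)=1,\label{eq:eig}\\
q_\om\ge c\,\cL^{l}_{\sg^{-l}\om}\ind\quad\text{for some $c>0$ and $l\ge0$ depending on $\om$},\label{eq:pos}\\
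\|\tL^n_\om f-\nu_\om(f)q_{\sg^n\om}\|\le D(\om)r^n\|f\|.\label{eq:conv}
\end{gather}
\end{enumerate}
For \textup{(b)}$\Rightarrow$\textup{(a)}, it suffices that \eqref{eq:conv} hold with $\|\cdot\|_\infty$ on the left and $D$ finite.

When \textup{(a)} holds, $\int\log\lm\,dm=P$, and $\nu_\om(J)>0$ exactly when $J$ covers at $\om$. No other family of non-atomic probability measures satisfies the first identity in \eqref{eq:eig} with positive multipliers. The function $q$ is the only measurable solution of the other two identities with $q_\om\in L^1(\nu_\om)$, modulo $\nu$. The norm $\|q_\om\|$ is tempered. If $\log\inf\cL_\om\ind\in L^1(m)$, then $\inf q_\om$ is positive and tempered.
\end{theorem}

Let $\eta$ be a $T$-invariant probability measure with marginal $m$. Disintegrating $\eta_\om$ over the countable fibers of $T_\om$ gives a measurable function $g_\eta$, positive $\eta$-a.e., with
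\begin{equation}\label{eq:jac}
\int f\,d\eta_\om=\int\sum_{T_\om y=x}g_{\eta,\om}(y)f(y)\,d\eta_{\sg\om}(x).
\end{equation}
The conditional information is $I_\eta=-\log g_\eta$. As in \cite{LSV,AFGV1}, we use the free energy
\[
F(\eta)=\int(I_\eta+\phi)\,d\eta .
\]
For a generating partition of finite entropy, this is the fiber entropy plus $\int\phi\,d\eta$.

\begin{theorem}\label{thm:B}
Assume \textup{(M)}, \textup{(S)} and \textup{(a)}. Then $\mu_\om=q_\om\nu_\om$ defines an ergodic $T$-invariant measure $\mu$ with the following properties.
\begin{enumerate}[\rm(1)]
\item There are a tempered $D_1$ and $r_1<1$ such that, for $h\in\BV$ and $f\in L^1(\mu_{\sg^n\om})$,
\[
\big|\mu_\om\big((f\circ T^n_\om)h\big)-\mu_{\sg^n\om}(f)\mu_\om(h)\big|\le D_1(\om)r_1^n\|f\|_{L^1(\mu_{\sg^n\om})}\|h\| .
\]
\item Every invariant $\eta$ with non-atomic fibers has $F(\eta)\le P$, with equality if and only if $\eta=\mu$.
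\item Suppose that $\log^+\sup g_\om\in L^1(m)$ and $\Theta<P$ still hold when the suprema of the weights are taken over all points of $I$. Then \textup{(2)} holds for every invariant $\eta$.
\end{enumerate}
\end{theorem}

Since $D$ and $D_1$ are tempered, replacing $\om$ by $\sg^{-n}\om$ gives the backward versions of \eqref{eq:conv} and (1), at any slightly slower rate.

\begin{remark}
A random weighted covering system in the sense of \cite{AFGV1}, with measurability understood as in (M), satisfies these hypotheses with $p=1$. Its condition (RC) makes every interval cover, and (CP1) gives hyperbolicity in the form needed in (3). Conditions (M5) and (M6) there bound the conformal measure of each atom of the partition $\mathcal P_{\om,1}$ from below by a log-integrable function. The number of atoms is therefore log-integrable, and with (P1) and (M3) this gives (S).

So we dispense with (GP), (SP1), (M4), (CP2) and surjectivity. We replace (M5) and (M6) by their consequence (S), weaken (RC) and (CP1) to necessary conditions, and allow any $p$. We do not discuss the escape rates and conditionally invariant measures of \cite{AFGV2,Nan}.
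\end{remark}

The last two results concern whether hyperbolicity is automatic.

\begin{theorem}\label{thm:C}
Let $T_\om x=\beta_\om x \bmod 1$, where $\log\beta\in L^1(m)$ and $\int\log\beta\,dm>0$. Let $\phi$ be measurable, with $\sup|\phi_\om|\in L^1(m)$ and
\[
|\phi_\om(x)-\phi_\om(y)|\le H_\om|x-y|^{1/p}\quad\text{whenever }\lfloor\beta_\om x\rfloor=\lfloor\beta_\om y\rfloor,
\]
where $\log^+H\in L^1(m)$. Then every interval covers and $\phi$ is hyperbolic. Theorems~\ref{thm:A} and~\ref{thm:B} apply, including part \textup{(3)}.
\end{theorem}

The corresponding examples in \cite[\S13.1--13.2]{AFGV1} require $\phi_\om$ to have small oscillation, $\beta_\om\ge1$, and control of covering times.

\begin{theorem}\label{thm:D}
There are a map $T$ of $[0,1)$ with seven affine branches of slope $2$, and a potential $\phi$ constant on each branch, with the following properties.
\begin{enumerate}[\rm(1)]
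\item Every interval has an iterated image equal to $[0,1)$.
\item $\Theta=P=0$, and the topological pressure of $\phi$ on the natural coding space is $0$.
\item $\phi$ has two distinct non-atomic equilibrium states, one of which has zero entropy.
\end{enumerate}
In particular, Buzzi's conjecture is false, and hyperbolicity cannot be omitted from Theorem~\ref{thm:A} or Theorem~\ref{thm:B}.
\end{theorem}

We do not classify the maps for which every H\"older potential is hyperbolic. In particular we do not settle the case $x\mapsto\beta x+\alpha\bmod1$, which is raised in \cite{CC}.

\section{A Lasota--Yorke Estimate}\label{sec:LY}

In this section we bound $\cL^n_\om$ on functions that come close to zero on every small interval.

\begin{lemma}\label{lem:LY}
For each $n\ge1$ there is a measurable integer $k_n(\om)$ such that, if $k\ge k_n(\om)$, $u\ge0$ and $\Pi_ku=0$, then
\[
\|\cL^n_\om u\|\le7\,(M^n_\om)^{1-1/p}(\Gamma_\om^n)^{1/p}\|u\| .
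\]
\end{lemma}

\begin{proof}
We drop $\om$ and assume $\Gamma^n>0$, since otherwise $\cL^n=0$. Let $\ep>0$. Choose a finite $\cF\subset\cZ^{(n)}$ with $\sum_{Z\notin\cF}\|g^{(n)}\ind_Z\|\le\ep$. Cut each $Z\in\cF$ into finitely many open intervals $Y$ with $\var_Y(g^{(n)})\le\ep/\#\cF$, and put $g_Y=\inf_Yg^{(n)}$. Take $k$ so large that every $Y$ contains a member of $\cD_k$. Then $\inf_Yu=0$, so
\begin{equation}\label{eq:uY}
\sum_Y\|u\ind_Y\|^p\le3^p\|u\|^p .
\end{equation}

Let $u_Y$ be $u\circ(T^n|_Y)^{-1}$ on $T^nY$ and zero elsewhere, and let $U=\sum_Yg_Yu_Y$. Given $x$ and $x'$, the intervals $Y$ whose image contains one of these points satisfy $\sum g_Y\le2M^n$. Jensen's inequality gives
\[
|U(x)-U(x')|^p\le(2M^n)^{p-1}\,\Gamma^n\sum_Y|u_Y(x)-u_Y(x')|^p .
\]
Summing over increments and using \eqref{eq:uY}, we get $\|U\|\le6(M^n)^{1-1/p}(\Gamma^n)^{1/p}\|u\|$.

It remains to bound $\cL^nu-U$. The branches outside $\cF$ contribute at most $2\ep\|u\|$. A branch $Z\in\cF$ contributes $\|\sum_{Y\subset Z}e_Y\|$, where $e_Y=(g^{(n)}-g_Y)u\ind_Y$ satisfies $\|e_Y\|\le6\ep\|u\ind_Y\|/\#\cF$. Each increment involves at most two of the $e_Y$, so
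\[
\Big\|\sum_{Y\subset Z}e_Y\Big\|^p\le2^{p-1}\sum_{Y\subset Z}\|e_Y\|^p\le\big(36\ep\|u\|/\#\cF\big)^p .
\]
Thus $\|\cL^nu-U\|\le38\ep\|u\|$, and a small $\ep$ gives the estimate.

For fixed $k$, the estimate can be tested on rational dyadic step functions, because $\Pi_k\Pi_lu=\Pi_ku$ for $l\ge k$. So the least admissible $k$ is measurable.
\end{proof}

\section{Good and Bad Fibers}\label{sec:bad}

We first recall three standard facts about tempered functions.

\begin{lemma}\label{lem:temp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $\tau$ preserve a probability measure, and let $u$ be finite and measurable. If $u\circ\tau-u$ is bounded above or below by an integrable function, then it is integrable with integral zero. For $\tau=\sg^{\pm1}$, the function $e^u$ is then tempered.
\item Let $A^n_\om$ be a measurable submultiplicative cocycle over $\sg$ or $\sg^{-1}$, with $A^0=1$, $\log^+A^1\in L^1(m)$, and growth rate less than $\kp$. Then $\sup_{n\ge0}e^{-\kp n}A^n_\om$ is tempered.
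\item If $D$ is tempered and $\ep>0$, then $\sup_{n\in\mathbb Z}e^{-\ep|n|}D(\sg^n\om)$ is tempered.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), truncate $u$ at $\pm K$. The resulting coboundary has integral zero, and its positive and negative parts are dominated by those of $u\circ\tau-u$. Fatou's lemma gives integrability, and dominated convergence gives the value of the integral. Temperedness follows from Birkhoff's theorem. The suprema in (ii) and (iii) are finite, and their logarithms satisfy the hypothesis of (i).
\end{proof}

Let $\Om_G\subset\Om$ be measurable, $N\ge1$ and $\kp'\in\mathbb R$. Given $\om$ and $n$, we cut $[0,n)$ into blocks from left to right. At a cut point $t$ with $\sg^t\om\in\Om_G$ and $t+N\le n$, we take the \emph{good block} $[t,t+N)$ and give it cost $e^{\kp'N}$. Otherwise we take the \emph{bad block} $[t,t+1)$ and give it cost $V_{\sg^t\om}$.

\begin{lemma}\label{lem:blocks}
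Let $\kp'<\kp$. There is $\delta>0$ such that, for every $N$ and every $\Om_G$ with $m(\Om_G)>1-\delta$, there is a tempered $C$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The product of the costs between cut points $s\le t$ is at most $C(\sg^t\om)e^{\kp(t-s)}$.
\item Suppose that $a_t,b_t\ge0$, that $a_{t+1}\le V_{\sg^t\om}a_t$ for all $t$, and that $a_{t+N}\le e^{\kp'N}a_t+b_t$ whenever $\sg^t\om\in\Om_G$. Then
\[
a_n\le C(\sg^n\om)\Big(e^{\kp n}a_0+\sum_{t<n}e^{\kp(n-t)}b_t\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=(\log V-\kp')^+$. Choose $\delta$ so that $\int_Bv\,dm<\kp-\kp'$ whenever $m(B)<\delta$. A bad block that starts in $\Om_G$ lies in $[n-N,n)$. So the logarithm of the product in (i) is at most
\[
\kp'(t-s)+\sum_{i=s}^{t-1}(v\ind_{\Om\setminus\Om_G})(\sg^i\om)+\sum_{i=t-N}^{t-1}v(\sg^i\om).
\]
Lemma~\ref{lem:temp}(ii), applied over $\sg^{-1}$ to the first sum, gives (i). For (ii), apply the two recursions block by block, use (i), and absorb $\max\{1,e^{-\kp N}\}$ into $C$.
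\end{proof}

Note that $\delta$ is chosen before $N$. We may therefore require any finitely many measurable quantities that depend on $N$ to be bounded on $\Om_G$, whether or not they are integrable.

\section{Conformal Functionals Along an Orbit}\label{sec:chains}

From now until the end of Section~\ref{sec:forward} we assume (a). In particular $P$ is finite.

\begin{definition}
A \emph{chain over $\om$} is a sequence $(\nu_j)_{j\in\mathbb Z}$ of positive linear functionals on $\BV$ such that, for all $j$ and all intervals $J$,
\[
\nu_j(\ind)=1,\qquad\nu_{j+1}\circ\cL_{\sg^j\om}=\lm_j\nu_j\ \text{ with }\lm_j\ge0,\qquad\nu_j(\ind_J)\ge c_{\sg^j\om}(J).
\]
We write $\lm^n_j=\lm_j\cdots\lm_{j+n-1}$, so that $\lm_j^n=\nu_{j+n}(\cL^n_{\sg^j\om}\ind)\le M^n_{\sg^j\om}$.
\end{definition}

Chains exist. Indeed, $\cL^n_{\sg^j\om}\ind$ never vanishes identically, so we can take the limit of
\[
f\longmapsto\int\cL^{l-j}_{\sg^j\om}f\,dx\Big/\int\cL^{l-j}_{\sg^j\om}\ind\,dx
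\]
as $l\to\infty$ along a free ultrafilter. A shift of a chain is a chain over the shifted point.

We do not yet know that chains can be chosen measurably. For that reason, \emph{all constants in this section are measurable, finite and independent of the chain}.

\begin{lemma}\label{lem:duh}
There are $\kp_3<P$ and constants $C(\om)$ and $K_n(\om)$ such that
\[
\|\cL^n_\om f\|\le C(\om)e^{\kp_3n}\|f\|+K_n(\om)\nu_0(|f|)\qquad(f\in\BV,\ n\ge0).
\]
\end{lemma}

\begin{proof}
By hyperbolicity we can fix
\[
(1-\tfrac1p)P+\tfrac1p\Theta<\kp_1<\kp_2<P .
\]
Let $\delta$ come from Lemma~\ref{lem:blocks} for $\kp_1<\kp_2$. Apply Lemma~\ref{lem:LY} to $u=f-\Pi_kf$, which has $\|u\|\le2\|f\|$. This gives $N$, $k$, $K$ and a set $\Om_G$ of measure greater than $1-\delta$ on which $V_\om^N\le K$ and
\begin{equation}\label{eq:good}
\|\cL^N_\om(f-\Pi_kf)\|\le e^{\kp_1N}\|f\|\qquad(f\ge0).
\end{equation}

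Since $\|\Pi_kf\|\le2^{k+1}\|f\|_\infty$, Lemma~\ref{lem:blocks}(ii) applies to $a_t=\|\cL^t_\om\ind_J\|$ and $b_t=2^{k+1}K\|\cL^t_\om\ind_J\|_\infty$. It shows that a negligible interval has growth rate less than $P$ in the norm $\|\cdot\|$ as well. Now we use weak covering. After enlarging $K$ and shrinking $\Om_G$, still with $m(\Om_G)>1-\delta$, there is $\kp_3\in(\kp_2,P)$ such that for $\om\in\Om_G$ each $J\in\cD_k$ satisfies
\begin{equation}\label{eq:alt}
c_\om(J)\ge1/K\qquad\text{or}\qquad\|\cL^n_\om\ind_J\|\le Ke^{\kp_3n}\ \text{ for all }n .
\end{equation}

Let $\om$ be arbitrary and $f\ge0$. Cut $[0,n)$ into blocks. Put $f_0=f$, and define
\[
f_{t+1}=\cL_{\sg^t\om}f_t\ \text{ on bad blocks},\qquad f_{t+N}=\cL^N_{\sg^t\om}(f_t-\Pi_kf_t)\ \text{ on good blocks}.
\]
At each cut point, $0\le f_t\le\cL^t_\om f$. By \eqref{eq:good} and Lemma~\ref{lem:blocks}(i), $\|f_t\|\le C'(\sg^t\om)e^{\kp_2t}\|f\|$ with $C'$ tempered. By construction,
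\[
\cL^n_\om f=f_n+\sum_t\sum_{J\in\cD_k}(\inf_Jf_t)\,\cL^{n-t}_{\sg^t\om}\ind_J,
\]
where $t$ runs over the starting points of the good blocks.

If $J$ satisfies the first alternative in \eqref{eq:alt} at $\sg^t\om$, then
\[
\inf_Jf_t\le K\nu_t(f_t)\le KM^t_\om\,\nu_0(f).
\]
These terms have total norm at most $K_n(\om)\nu_0(f)$. Every other term has norm at most $KC'(\sg^t\om)e^{\kp_2t+\kp_3(n-t)}\|f\|$. Since $\kp_2<\kp_3$ and $C'$ is tempered, these terms and $f_n$ together have norm at most $C(\om)e^{\kp_3n}\|f\|$. For signed $f$, write $f=f^+-f^-$ and double $C$.
\end{proof}

The next proposition shows that every chain grows at the full pressure.

\begin{proposition}\label{prop:LY2}
For every $\ep>0$ there is a constant $b_\ep(\om)>0$ with
\begin{equation}\label{eq:lam}
\min\{\lm^n_0,\lm^n_{-n}\}\ge b_\ep(\om)e^{(P-3\ep)n}\qquad(n\ge0).
\end{equation}
Moreover, there are $\xi>0$ and a constant $C_*(\om)$ such that $\tL^n=(\lm_0^n)^{-1}\cL_\om^n$ satisfies
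\begin{equation}\label{eq:LY2}
\|\tL^nf\|\le C_*(\sg^n\om)\big(e^{-\xi n}\|f\|+\nu_0(|f|)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\kp_3<\kp_4<\kp<P$, and take $\delta$ from Lemma~\ref{lem:blocks} for $\kp_4<\kp$. By Lemma~\ref{lem:duh} there are $N$ and $K$ such that
\[
\|\cL^N_\om f\|\le e^{\kp_4N}\|f\|+K\nu_0(|f|)
\]
for all $\om$ in a set of measure greater than $1-\delta$. We have $\nu_t(|\cL^t_\om f|)\le\lm_0^t\nu_0(|f|)$. So Lemma~\ref{lem:blocks}(ii) gives a tempered $C$ with
\begin{equation}\label{eq:LY1}
\|\cL^n_\om f\|\le C(\sg^n\om)\Big(e^{\kp n}\|f\|+\nu_0(|f|)\sum_{t<n}e^{\kp(n-t)}\lm^t_0\Big).
\end{equation}

We may assume $3\ep<P-\kp$. The function $R(\om)=\sup_ne^{-(P+\ep)n}M^n_\om$ is tempered. Apply \eqref{eq:LY1} with $f=\ind$ and $n=2l$. Bound $\lm_0^t$ by $R(\om)e^{(P+\ep)t}$ for $t\le l$, and by $\lm_0^lR(\sg^l\om)e^{(P+\ep)(t-l)}$ for $t>l$. This gives
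\[
M^{2l}_\om\le(2l+2)\,C(\sg^{2l}\om)\,e^{(P+\ep)l}\big(R(\om)e^{\kp l}+R(\sg^l\om)\lm_0^l\big).
\]
The left side is $e^{2Pl+o(l)}$, and $\kp<P-\ep$. Hence there is a measurable $l_0(\om)$ such that
\[
\lm_0^l\ge e^{(P-2\ep)l}\qquad(l\ge l_0(\om)).
\]
For smaller $l$, use $\lm_0^l\ge\lm_0^{l_0}/M^{l_0-l}_{\sg^l\om}$. This proves the forward bound in \eqref{eq:lam}. In particular, all $\lm_j$ are positive.

For the backward bound, choose $L$ so that $\Om_1=\{l_0\le L,\ R\le L\}$ has positive measure. Let $l$ be the least integer with $l\ge\max\{n,L\}$ and $\sg^{-l}\om\in\Om_1$. The ergodic theorem gives $l-n=o(n)$, and
\[
\lm^n_{-n}=\lm^l_{-l}\big/\lm^{l-n}_{-l}\ge L^{-1}e^{(P-2\ep)n-3\ep(l-n)} .
\]
This completes the proof of \eqref{eq:lam}.

Finally, divide \eqref{eq:LY1} by $\lm_0^n$. The backward bound at $\sg^n\om$ says that $\lm_t^{n-t}\ge b_\ep(\sg^n\om)e^{(P-3\ep)(n-t)}$. Summing the geometric series gives \eqref{eq:LY2} with $\xi=P-3\ep-\kp$.
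\end{proof}

\begin{lemma}\label{lem:doeb}
The functional $\nu_0$ is integration against a non-atomic probability measure, and $\nu_0(J)>0$ if and only if $J$ covers at $\om$. For each $a>0$ there are constants $n_a(\om)$ and $c_a(\om)>0$ such that, if $f\ge0$ and $\|f\|\le a\nu_0(f)$, then
\[
\cL^n_\om f\ge c_a(\om)\,\nu_0(f)\,\cL^n_\om\ind\qquad(n\ge n_a(\om)).
\]
\end{lemma}

\begin{proof}
Let $J\in\cD_k$ with $k>k_n(\om)$. Then $\Pi_{k_n(\om)}\ind_J=0$, so Lemma~\ref{lem:LY} and \eqref{eq:lam} give
\[
\nu_0(\ind_J)\le\frac{\|\cL^n_\om\ind_J\|}{\lm_0^n}\le\frac{14(M^n_\om)^{1-1/p}(\Gamma^n_\om)^{1/p}}{b_\ep(\om)e^{(P-3\ep)n}} .
\]
For small $\ep$, the right side tends to zero as $n\to\infty$. Thus $\max_{J\in\cD_k}\nu_0(\ind_J)\to0$, at a measurable rate independent of the chain. So $x\mapsto\nu_0(\ind_{[0,x]})$ is a continuous distribution function. Its measure agrees with $\nu_0$ on step functions, and hence on $\BV$.

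If $J$ covers, then $\nu_0(J)>0$ by the definition of a chain. If $\nu_0(J)>0$, then $\|\cL^n_\om\ind_J\|_\infty\ge\lm_0^n\nu_0(J)$ has growth rate $P$. So $J$ is not negligible, and therefore it covers.

Choose $k=k(\om)$ measurably so that $\nu_0(J)\le(2a)^{-p}$ for all $J\in\cD_k$. By Jensen's inequality and \eqref{eq:basic},
\[
\nu_0(f-\Pi_kf)\le\Big(\sum_{J\in\cD_k}\nu_0(J)\var_J(f)^p\Big)^{1/p}\le\frac{\|f\|}{2a}\le\frac{\nu_0(f)}2 .
\]
Hence some $J\in\cD_k$ with $\nu_0(J)>0$ has $\inf_Jf\ge\nu_0(f)/2$, and this $J$ covers. Let $c_a(\om)$ be one quarter of the least value of $c_\om(J)$ over the covering members of $\cD_k$. Let $n_a(\om)$ be the first time at which all of them satisfy $\cL^n_\om\ind_J\ge2c_a(\om)\cL^n_\om\ind$. These constants have the stated property.
\end{proof}

\section{Invariant Densities and Exponential Convergence}\label{sec:inv}

In this section we prove Theorem~\ref{thm:A}.

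\subsection{Sufficiency}\label{sec:forward}
Choose $B\ge1$ with $m(C_*\le B)>0$. Then choose $n_0\ge1$ and $c\in(0,1)$ so that $Be^{-\xi n_0}\le\frac14$ and the set
\[
\Om_2=\{C_*\le B,\ n_{8B}\le n_0,\ c_{8B}\ge c\}
\]
has positive measure. Given a chain, define $|f|_j=\max\{\|f\|/(2B),\,\nu_j(|f|)\}$.

\begin{lemma}\label{lem:contr}
Let $\rho=\max\{\frac34,1-\frac c2\}$. If $\om,\sg^n\om\in\Om_2$, $n\ge n_0$ and $\nu_0(f)=0$, then $|\tL^nf|_n\le\rho\,|f|_0$.
\end{lemma}

\begin{proof}
Put $x=\|f\|$ and $y=\nu_0(|f|)$, and define $x'$ and $y'$ in the same way for $\tL^nf$ and $\nu_n$. By \eqref{eq:LY2}, $x'\le x/4+By$. We always have $y'\le y$.

Suppose $x\le4By$. Since $\nu_0(f^\pm)=y/2$, Lemma~\ref{lem:doeb} gives $\tL^nf^\pm\ge\frac12cy\,\tL^n\ind$. Subtracting this common part yields $y'\le(1-c)y$. So in all cases
\[
y'\le(1-c)y+cx/(4B).
\]
Now insert $x\le2B|f|_0$ and $y\le|f|_0$ into the bounds for $x'$ and $y'$.
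\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} and of the remaining assertions]
\emph{The conformal measure.} Let $t_0\ge0$ be the first time the orbit of $\om$ visits $\Om_2$. Let $t_{i+1}$ be its first visit at or after $t_i+n_0$. These times are measurable, and $t_i=O(i)$. By Lemma~\ref{lem:contr},
\begin{equation}\label{eq:ret}
\|\tL^{t_i}f\|\le2B\rho^i\,\|\tL^{t_0}\|\,\|f\|\qquad\text{whenever }\nu_0(f)=0 .
\end{equation}
Apply this to $f-\nu_0(f)\ind$, and note that $\|\tL^n\ind\|_\infty\ge1$. As in \cite[\S9]{AFGV1}, we obtain
\[
\nu_0(f)=\lim_{i\to\infty}\|\cL^{t_i}_\om f\|_\infty\big/M^{t_i}_\om\qquad(f\ge0).
\]
The right side is measurable and does not involve the chain. Thus the chain is unique and has the form $(\nu_{\sg^j\om})_j$ for a random probability measure $\nu$.

The multiplier $\lm_\om=\nu_{\sg\om}(\cL_\om\ind)$ is measurable and at most $V_\om$. By \eqref{eq:lam} and $\lm^n_\om\le M^n_\om$, the Birkhoff averages of $\log\lm$ converge to $P$. Hence $\log\lm\in L^1(m)$ and $\int\log\lm\,dm=P$.

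Let $\nu'$ be any conformal family of non-atomic probability measures with positive multipliers. Integrating an inequality $\cL^n_\om\ind_J\ge c'\cL^n_\om\ind$ gives $\nu'_\om(J)\ge c'$. So $\nu'$ defines chains, and $\nu'=\nu$.

\emph{Exponential decay.} Let $A^n_\om$ be the norm of $\tL^n_\om$ on $\ker\nu_\om\subset\BV$. It is measurable, since it can be tested on the functions $u-\nu_\om(u)\ind$ with $u$ a rational dyadic step function. It is submultiplicative, and $A^1_\om\le V_\om/\lm_\om$. By \eqref{eq:ret} its Kingman limit is negative. Lemma~\ref{lem:temp}(ii) then gives $A^n_\om\le D_0(\om)r^n$ with $r<1$ and $D_0$ tempered.

\emph{The density.} The consecutive differences of the sequence $\tL^n_{\sg^{-n}\om}\ind$ are
\[
\tL^n_{\sg^{-n}\om}\big(\tL_{\sg^{-n-1}\om}\ind-\ind\big).
\]
The function in parentheses has integral zero and tempered norm, so these differences are exponentially small. The sequence therefore converges in $\BV$ to a measurable $q_\om\ge0$ satisfying \eqref{eq:eig}. Since $\|q_{\sg\om}\|\le\|q_\om\|V_\om/\lm_\om$, Lemma~\ref{lem:temp}(i) shows that $\|q_\om\|$ is tempered. Applying the bound on $A^n_\om$ to $f-\nu_\om(f)q_\om$ gives \eqref{eq:conv}.

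Lemma~\ref{lem:doeb}, applied to $q_\om$, shows that \eqref{eq:pos} holds on a set of positive measure. This set is forward invariant, so it has full measure. If $\log\inf\cL_\om\ind$ is integrable, then \eqref{eq:pos} gives $\inf q_\om>0$. Temperedness of $\inf q_\om$ then follows from Lemma~\ref{lem:temp}(i) and
\[
\inf q_{\sg\om}\ge\lm_\om^{-1}\inf q_\om\,\inf\cL_\om\ind .
\]

\emph{Uniqueness of the density.} Conformality extends to $L^1(\nu_\om)$, because both sides of it are finite measures that agree on intervals. Let $\psi$ be the difference of two normalized invariant densities. The norm $\|\psi_\om\|_{L^1(\nu_\om)}$ does not increase along orbits, so it is a.e.\ constant. It tends to zero along orbits, by \eqref{eq:conv} and the density of $\BV$ in $L^1(\nu_\om)$. So $\psi=0$.
\end{proof}

\subsection{Necessity}
The first half of the next argument is modeled on Keller's lower bound for the essential spectral radius \cite{Keller84}.

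\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(a)}]
We use \eqref{eq:conv} only in the supremum norm. Since $\lm^n_\om\le M^n_\om$, we have $\Lambda:=\int\log\lm\,dm\le P$.

Fix $n$ and $\ep>0$, and take an interval on which $g^{(n)}_\om\ge\Gamma^n_\om-\ep$. Every subinterval $J$ has $\|\cL^n_\om\ind_J\|_\infty\ge\Gamma^n_\om-\ep$. Let $J$ shrink, so that $\nu_\om(J)\to0$. Then \eqref{eq:conv} gives $\Gamma^n_\om\le2D(\om)r^n\lm^n_\om$. Hence $\Theta\le\Lambda+\log r<P$.

If $\nu_\om(J)=0$, then \eqref{eq:conv} shows that $J$ is negligible. Suppose $\nu_\om(J)>0$. By \eqref{eq:pos}, there are $l$ and $b>0$ for which
\begin{equation}\label{eq:Om3}
\Om_3=\{\om:q_{\sg^l\om}\ge b\,\tL^l_\om\ind\}
\end{equation}
has positive measure. If $\sg^n\om\in\Om_3$, then \eqref{eq:conv} gives
\[
\tL^{n+l}_\om\ind_J\ge\big(b\,\nu_\om(J)-2D(\om)r^n\big)\,\tL^l_{\sg^n\om}\ind .
\]
The coefficient is positive for large $n$. Also $\tL^{n+l}_\om\ind\le\|\tL^n_\om\ind\|_\infty\,\tL^l_{\sg^n\om}\ind$. So $J$ covers.
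\end{proof}

\section{Decay of Correlations}\label{sec:dec}

In this section and the next we prove Theorem~\ref{thm:B}. Invariance of $\mu$ follows from \eqref{eq:eig} and the identity $\cL_\om((f\circ T_\om)h)=f\cL_\om h$. Since $q$ may vanish, we need an error bound that is proportional to $q$.

\begin{lemma}\label{lem:rel}
There are a tempered $D_1$ and $r_1<1$ such that, for $h\in\BV$, the function $u_n=\tL^n_\om(hq_\om)-\mu_\om(h)q_{\sg^n\om}$ satisfies
\[
|u_n|\le D_1(\om)r_1^n\|h\|\,q_{\sg^n\om}.
\]
\end{lemma}

\begin{proof}
Take $\Om_3$, $l$ and $b$ as in \eqref{eq:Om3}, and let $e(\om)=\min\{j\ge l:\sg^{-j}\om\in\Om_3\}$. Since $e\circ\sg\le e+1$, the function $r^{-e}$ is tempered.

Put $s=n-e(\sg^n\om)$. If $s\ge0$, then $\sg^s\om\in\Om_3$ and $n-s\ge l$, so
\[
|u_n|\le\|u_s\|_\infty\,\tL^{n-s}_{\sg^s\om}\ind\le2b^{-1}D(\om)\|q_\om\|\,r^s\|h\|\,q_{\sg^n\om}.
\]
If $s<0$, then $|u_n|\le2\|h\|q_{\sg^n\om}\le2r^s\|h\|q_{\sg^n\om}$. Now use Lemma~\ref{lem:temp}(iii) to absorb $r^{-e(\sg^n\om)}$.
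\end{proof}

The correlation in Theorem~\ref{thm:B}(1) equals $\nu_{\sg^n\om}(fu_n)$. So part (1) follows from Lemma~\ref{lem:rel}.

\section{Relative Equilibrium States}\label{sec:eq}

We follow the method of \cite{LSV,AFGV1}, taking care over the zeros of $g$ and $q$. Where $q\circ T>0$, define
\[
\hat g=\frac{g\,q}{\lm\,(q\circ T)} .
\]
The values of $\hat g$ over the preimages of any point with $q>0$ sum to $1$. By \eqref{eq:eig}, $g_\mu=\hat g$.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)} and of ergodicity]
Let $\eta$ be invariant with non-atomic fibers. By \eqref{eq:jac}, $\int(g/g_\eta)\,d\eta_\om\le V_\om$. By Jensen's inequality, $\log^+(g/g_\eta)$ is $\eta$-integrable, so $F(\eta)\in[-\infty,\infty)$ is well defined.

For $\eta=\mu$ we have $\log(g/g_\mu)=\log\lm+\log q\circ T-\log q$. The coboundary is bounded above by an integrable function. Lemma~\ref{lem:temp}(i) gives $F(\mu)=P$.

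Now suppose $F(\eta)>-\infty$. Then $g>0$ holds $\eta$-a.e. By invariance, $\cL^l_{\sg^{-l}\om}\ind>0$ holds $\eta_\om$-a.e.\ for every $l$. So $q>0$ holds $\eta$-a.e., by \eqref{eq:pos}. Thus
\[
\log(g/g_\eta)=\log(\hat g/g_\eta)+\log\lm+(\log q\circ T-\log q).
\]
By \eqref{eq:jac}, $\int(\hat g/g_\eta)\,d\eta\le1$. Hence the coboundary is bounded below by an integrable function, and its integral is zero. Therefore
\[
F(\eta)-P=\int\log(\hat g/g_\eta)\,d\eta\le\int(\hat g/g_\eta-1)\,d\eta\le0 .
\]

Equality forces $\hat g=g_\eta$ $\eta$-a.e. Both functions sum to $1$ over the preimages of almost every point, so they agree at all of these preimages. Iterating \eqref{eq:jac} and using Lemma~\ref{lem:rel}, we get
\[
\eta_\om(h)=\eta_{\sg^n\om}\big(\tL^n_\om(hq_\om)/q_{\sg^n\om}\big)\longrightarrow\mu_\om(h)\qquad(h\in\BV).
\]
So $\eta=\mu$.

If $A$ is invariant and $\mu(A)>0$, then $\mu(\,\cdot\,|A)$ has marginal $m$, because $\sg$ is ergodic. It satisfies \eqref{eq:jac} with the same function $\hat g$, so it equals $\mu$. Thus $\mu$ is ergodic.
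\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(3)}]
Let $\eta$ be invariant, and put $a(\om,x)=\eta_\om(\{x\})$. Invariance gives $a\circ T\ge a$, and hence $a\circ T=a$ $\eta$-a.e. So $A=\{a>0\}$ is invariant, and $g_\eta=a/(a\circ T)=1$ on $A$.

Let $\Theta^*<P$ be the growth rate of the suprema of $g^{(n)}_\om$ over all points. The contribution of $A$ to $F(\eta)$ is $\int_A\phi\,d\eta\le\eta(A)\Theta^*$. By (2), the complement of $A$ contributes at most $(1-\eta(A))P$. So $F(\eta)<P$ whenever $\eta(A)>0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Random $\beta$-Transformations}
We generate entropy by lowering digits, an idea used for a single $\beta$-shift by Climenhaga and Thompson \cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Condition (M) is clear. There are $\lceil\beta_\om\rceil$ branches, and each has $\|g_\om\ind_Z\|\le(2+H_\om)e^{\sup|\phi_\om|}$. This gives (S). Also $\Theta>-\infty$. Fix $\om$, and write $\beta_j$, $\phi_j$, $H_j$ for the data at $\sg^j\om$.

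\emph{Covering.} We argue as in \cite[\S13.1]{AFGV1}. Since $\beta_0\cdots\beta_{n-1}\to\infty$, some image of a given interval $J$ has a discontinuity in its interior. The next image contains an interval $[0,a)$, and a later image contains $[0,1)$. So $\inf\cL^n_\om\ind_J>0$ for some $n$.

\emph{Lowering digits.} The function
\[
\Delta(\om)=2\sup|\phi_\om|+\sum_{i\ge1}H_{\sg^{-i}\om}\,(\beta_{\sg^{-i}\om}\cdots\beta_{\sg^{-1}\om})^{-1/p}
\]
is finite a.e. Put $\Delta_i=\Delta(\sg^i\om)$. Fix $n$. For $x\in[0,1)$, let
\[
x_j=T^j_\om x,\qquad d_j=\lfloor\beta_jx_j\rfloor,\qquad\cN(x)=\{j<n:d_j\ne0\}.
\]
For $S\subset\cN(x)$, define $y_n=x_n$ and $y_j=(d_j\ind_{j\notin S}+y_{j+1})/\beta_j$. Then $y_j\ge0$ and
\[
0\le x_j-y_j\le\sum_{i\in S,\ i\ge j}(\beta_j\cdots\beta_{i-1})^{-1}.
\]
So $y^S:=y_0$ is a preimage of $x_n$, and its digits are those of $x$ with the digits in $S$ replaced by $0$. For $j\notin S$, the points $x_j$ and $y_j$ lie in the same branch. Hence
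\[
|\log g_\om^{(n)}(x)-\log g_\om^{(n)}(y^S)|\le\sum_{i\in S}\Delta_i .
\]
The same estimate compares $y^S$ with $y^{\cN(x)}$, with the sum taken over $\cN(x)\setminus S$. Summing over $S$ gives
\begin{equation}\label{eq:cube}
\cL^n_\om\ind(x_n)\ge\max\big\{g^{(n)}_\om(x),\,g^{(n)}_\om(y^{\cN(x)})\big\}\prod_{i\in\cN(x)}(1+e^{-\Delta_i}).
\end{equation}
By the ergodic theorem, for each $\delta>0$ there is $\delta'>0$ such that the product is at least $e^{\delta'n}$ whenever $\#\cN(x)\ge\delta n$ and $n$ is large. Below we always choose $x$ outside the countable set where $\cL^n_\om\ind(x_n)>M^n_\om$.

\emph{Sparse digits.} We claim that if $x=x^{(n)}$ satisfies $\#\cN(x)=o(n)$, then
\[
\tfrac1n\log g_\om^{(n)}(x)\longrightarrow\Phi:=\int\phi_\om(0)\,dm .
\]
Fix $l$. For all but $o(n)$ indices $j<n$, the digits $d_j,\dots,d_{j+l-1}$ vanish. For these $j$,
\[
|\phi_j(x_j)-\phi_j(0)|\le\min\big\{2\sup|\phi_j|,\ H_j(\beta_j\cdots\beta_{j+l-1})^{-1/p}\big\}=:\psi_l(\sg^j\om).
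\]
The other indices contribute $o(n)$, because $\sup|\phi_\om|$ is integrable. By dominated convergence, $\int\psi_l\,dm\to0$ as $l\to\infty$. The claim follows.

\emph{Hyperbolicity.} Choose $x^{(n)}$ with $g^{(n)}_\om(x^{(n)})\ge\Gamma^n_\om/2$. If $\limsup\#\cN(x^{(n)})/n>0$, then \eqref{eq:cube} gives $P>\Theta$. Otherwise $\Theta=\Phi$ by the claim.

In that case, note that each string of $n$ digits is taken on a set of length at most $(\beta_0\cdots\beta_{n-1})^{-1}$. The number of strings with at most $\delta n$ nonzero digits is at most
\[
\sum_{\#S\le\delta n}\ \prod_{i\in S}\lceil\beta_i\rceil\le e^{\ep(\delta)n}\qquad(n\text{ large}),
\]
where $\ep(\delta)\to0$ as $\delta\to0$, since $\log\lceil\beta\rceil$ is integrable. So for small $\delta$ and large $n$, a set of $x$ of positive length has $\#\cN(x)\ge\delta n$. The point $y^{\cN(x)}$ has only zero digits. By \eqref{eq:cube} and the claim, $P\ge\Phi+\delta'>\Theta$.

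Finally, $g^{(n)}_\om$ is right continuous on $[0,1)$, and $T_\om(I)\subset[0,1)$. So taking suprema over all points does not change $\Theta$.
\end{proof}

\subsection{A Counterexample to Buzzi's Conjecture}
We start from an interval exchange and a step function of mean zero whose Birkhoff sums along one orbit are at most $-\sqrt N/9$. Sums of this kind produce wandering intervals for affine interval exchanges; see Camelier and Gutierrez \cite{CG}, and also \cite{BHM,MMY}. We blow up the orbit and map one of the resulting intervals over the whole space. The renewal argument at the end is like Hofbauer's for non-H\"older potentials \cite{Hof}.

Let
\[
\alpha=\tfrac14(3-\sqrt5)=[0;5,4,4,\dots],\qquad\vt=1+\sqrt2,
\]
so that $\vt=2+\vt^{-1}$. Code the rotation $x\mapsto x+\alpha\bmod1$ by $\ell(x)=a$ on $[0,1-\alpha)$ and $\ell(x)=b$ on $[1-\alpha,1)$. We use the following classical facts \cite[Ch.~2]{Loth}. The itinerary of the point $\alpha$ is the limit of the words
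\[
s_{-1}=b,\qquad s_0=a,\qquad s_{n+1}=s_n^4s_{n-1},
\]
and it has exactly $j+1$ factors of length $j$. Note that $4^n\le|s_n|\le5^n$ for $n\ge0$.

Let $\pi_a=(1\,2)$ and $\pi_b=(1\,3)$ act on the \emph{states} $1,2,3$. On $Y=\{1,2,3\}\times[0,1)$, ordered lexicographically, define
\[
E(t,x)=(\pi_{\ell(x)}t,\ x+\alpha\bmod1).
\]
This exchanges the six intervals on which $t$ and $\ell(x)$ are constant. Define $\gamma$ on these intervals, for $t=1,2,3$ in that order, by
\[
\gamma=(1,-2,1)\ \text{ where }\ell=a,\qquad\gamma=\vt^{-1}(-1,-1,2)\ \text{ where }\ell=b .
\]
Then $\gamma$ has Lebesgue mean zero. Put $y_n=E^n(2,\alpha)$ and $S_N=\sum_{j<N}\gamma(y_j)$.

\begin{lemma}\label{lem:iet}
The orbit $(y_n)_{n\ge0}$ is dense in $Y$. We have $S_N\le-\sqrt N/9$ for all $N\ge0$, and $\sup_N|S_{N+j}-S_N|=o(j)$.
\end{lemma}

\begin{proof}
Reading a word from a state $t$ produces a final state and a sum of values of $\gamma$. By induction, $s_n$ acts on the states as $\pi_a$ for even $n$ and as $\pi_b$ for odd $n$. Let $v_n(t)$ be the sum along $s_n$ from $t$. We claim that
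\[
v_n=\vt^n(1,-2,1)\ \text{ for even }n,\qquad v_n=\vt^n(-1,-1,2)\ \text{ for odd }n .
\]
This holds for $n=-1,0$. If it holds for $n-1$ and $n$, then the running sums after each of the five blocks of $s_{n+1}=s_n^4s_{n-1}$ are as follows, in units of $\vt^n$:
\[
\begin{array}{c|l|l}
t&n\text{ even}&n\text{ odd}\\\hline
1&1,\ -1,\ 0,\ -2,\ -\vt&-1,\ 1,\ 0,\ 2,\ \vt\\
2&-2,\ -1,\ -3,\ -2,\ -\vt&-1,\ -2,\ -3,\ -4,\ -2\vt\\
3&1,\ 2,\ 3,\ 4,\ 2\vt&2,\ 1,\ 3,\ 2,\ \vt
\end{array}
\]
The last entries prove the claim for $n+1$.

In each of the six lists, every entry is within $1$ of the segment joining $0$ to the last entry. Put $\ep_n=\vt^n/\sqrt2$, so that $\ep_{n+1}=\ep_n+\vt^n$. By induction, the sum along any prefix of $s_n$ from $t$ is within $\ep_n$ of the segment joining $0$ to $v_n(t)$.

All entries in the row $t=2$ are at most $-1$. So if $n\ge0$ and $|s_n|\le N\le|s_{n+1}|$, then
\[
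S_N\le-\vt^n+\ep_n\le-\tfrac14\vt^n\le-\tfrac14\sqrt{N/5}\le-\sqrt N/9,
\]
where we used $\vt^2>5$.

For each $n\ge1$, the itinerary is a concatenation of the words $s_n$ and $s_{n-1}$. Each of these has length at least $4^{n-1}$ and sum at most $2\vt^n$ in absolute value. Since $\vt<4$, this gives the uniform bound $o(j)$.

For even $n$, the itinerary begins with $s_{n+2}s_{n+2}$, and these two blocks are read from the states $2$ and $1$. The second block begins with $s_{n+1}s_{n+1}$, read from the states $1$ and $3$. So $s_n$ is read from all three states. Letters act by permutations, so the same is true of every factor. The cylinders of the rotation shrink to points, and density follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{The map.} Put
\[
\iota(y)=\sum_{n:\,y_n<y}2^{-n-1},\qquad U_n=\big[\iota(y_n),\ \iota(y_n)+2^{-n-1}\big).
\]
The intervals $U_n$ are disjoint, have total length $1$, and are ordered like the points $y_n$. By density, $\iota$ is injective, and between any two of the $U_n$ lies a third.

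Let $A$ be one of the six exchanged intervals. Let $W_A$ be the half-open interval spanned by the $U_n$ with $y_n\in A$. Let $Z_A$ be the one spanned by the $U_{n+1}$ with $y_n\in A$. The point $y_0=E(1,0)$ is the left endpoint of one of the intervals $E(A)$, so no $Z_A$ meets $U_0$. Thus $Z_A$ contains exactly the $U_{n+1}$ with $y_n\in A$, and $|Z_A|=\frac12|W_A|$. The six $W_A$ partition $[0,1)$. So do the six $Z_A$ together with $U_0$.

Let $T$ map $Z_A$ onto $W_A$, and $U_0$ onto $[0,1)$, by increasing affine maps. All seven slopes equal $2$, and $T$ is injective off $U_0$. Since $E|_A$ preserves order,
\begin{equation}\label{eq:conj}
T(U_{n+1})=U_n,\qquad T(\iota(Ey))=\iota(y).
\end{equation}
In particular, $U_n$ is the set of points that first enter $U_0$ at time $n$.

An interval contained in some $U_n$ is expanded affinely by $T^{n+1}$, and this can happen only finitely many times in succession. An open interval contained in no $U_n$ meets two of them. It then contains a third, say $U_l$, and $T^{l+1}U_l=[0,1)$. This proves (1).

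\emph{The potential.} By Lemma~\ref{lem:iet}, $\Sigma=\sum_{n\ge0}e^{S_n}$ is finite. Put
\[
\phi=\gamma|_A\ \text{ on }Z_A,\qquad\phi=-\log\Sigma\ \text{ on }U_0,\qquad w_n=e^{S_n}/\Sigma .
\]
Then $(w_n)$ is a probability vector with $\sum nw_n<\infty$. On $U_n$ we have $g^{(n)}=e^{S_n}=e^{o(n)}$, so $\Theta\ge0$.

\emph{The pressure.} Let $Q_n$ be the sum of the values of $g^{(n)}$ over the nonempty cylinders of length $n$. The topological pressure on the coding space is $\lim\frac1n\log Q_n$, and $M^n\le Q_n$.

Each admissible word is a concatenation of \emph{loops}, followed by a word that avoids the symbol $U_0$. Here a loop is a word in which $U_0$ occurs exactly once, at the end. There is one loop of each length $j+1$, and its weight is $w_j$. The total weight of the concatenations of loops of a given length is at most a renewal probability, so it is at most $1$.

The cylinder of a word of length $j$ that avoids $U_0$ meets some $U_l$ with $l\ge j$. The word is then determined by the exchanged intervals containing $y_{l-j},\dots,y_{l-1}$. There are at most $3(j+1)$ such words, and each has weight $e^{S_l-S_{l-j}}=e^{o(j)}$, uniformly in $l$. Therefore
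\[
Q_n\le\sum_{j\le n}3(j+1)e^{o(j)}=e^{o(n)} .
\]
Together with $0\le\Theta\le P$, this proves (2). The coding is injective, so the variational principle on the coding space gives $h(\eta)+\int\phi\,d\eta\le0$ for every $T$-invariant probability measure $\eta$.

\emph{Two equilibrium states.} Let $\mu_0$ be the image under $\iota$ of normalized Lebesgue measure on $Y$. It is non-atomic. By \eqref{eq:conj} it is invariant, and $(T,\mu_0)$ is isomorphic to $E^{-1}$. Thus $h(\mu_0)=0$ and $\int\phi\,d\mu_0=\int\gamma=0$. So $\mu_0$ is an equilibrium state of zero entropy, and $\mu_0(U_0)=0$.

The first return map to $U_0$ has the full branches $U_0\cap T^{-1}U_n$, $n\ge0$. On the $n$th branch the return time is $n+1$, and the induced potential is $\log w_n$. The Bernoulli measure with weights $(w_n)$ has finite mean return time. It also has finite entropy, since $|\log w_n|=O(n+1)$. It therefore spreads to a non-atomic invariant probability measure $\mu_1$ with $\mu_1(U_0)>0$. By the formulas of Abramov and Kac,
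\[
h(\mu_1)+\int\phi\,d\mu_1=\mu_1(U_0)\sum_n(-w_n\log w_n+w_n\log w_n)=0 .
\]
So $\mu_1\ne\mu_0$ is a second equilibrium state, which proves (3).

The map is transitive, and $\phi$ depends only on the first symbol of the coding. Its pressure equals $\int\phi\,d\mu_0$. This contradicts Buzzi's conjecture, which asserts that the pressure is strictly greater than $\sup_\eta\int\phi\,d\eta$.
\end{proof}

\end{document}
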